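# Lifetime of a dispersion-managed soliton in a fiber link with random segment lengths

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We study a fiber link whose cells consist of an anomalous and a normal segment of the same random length. The lifetime of a soliton of small energy $\varepsilon$ is obtained rigorously from the full nonlinear Schrödinger equation, with no ansatz for the pulse. At zero and at anomalous path-average dispersion (PAD), the soliton loses a small fraction $\eta$ of its binding energy after about $\eta/(\gamma\varepsilon^2)$ cells. We give a formula for the rate $\gamma$, prove that it never vanishes, and bound both tails of the lifetime distribution. When the ratio of anomalous PAD to energy is large, $\gamma$ falls as the inverse sixth power of that ratio, with an explicit constant. At equal small energy, zero PAD therefore does not give the longest lifetime. If the PAD is normal and exceeds a fixed multiple of the energy, every pulse of finite width and bandwidth is distorted within $O(1/\varepsilon)$ cells and then spreads without bound.

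## 1. Introduction

The theory of dispersion management (DM) usually assumes that the fiber segments repeat periodically. Installed links have segments of unequal lengths, and one needs to know how far a soliton can travel in them. Berntson and Malomed [1] posed this question for cells of independent random lengths. From a Gaussian variational approximation and from simulations, they concluded that the soliton gradually degrades and that low energy makes it more robust. They ranked zero PAD first, anomalous PAD second and normal PAD last. They did not obtain a law for the lifetime.

Related models have been treated by reduced equations and numerically [2–4]. Chertkov, Gabitov and Moeser [5] considered *pinned* disorder, in which the accumulated dispersion returns regularly to its nominal value, as it does in [1]. They found DM pulses that were numerically indistinguishable from statistically steady ones. Without DM, formal perturbation theory for pinned noise gives an amplitude decaying as $z^{-1/8}$ [6].

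On the rigorous side, the averaged equation of Gabitov and Turitsyn [7] has ground states [8–10], and it approximates a periodic link over $O(1/\varepsilon)$ cells [8, 11]. Well-posedness and a diffusion limit are known for white-noise dispersion [12]. We know of no rigorous lifetime law for a DM soliton in a random link.

Here we prove the following, where $\delta$ is the ratio of PAD to energy, counted positive for anomalous PAD.

- For each $\delta\ge0$, the lifetime is of order exactly $\varepsilon^{-2}$ cells (Theorem 1). In particular, no statistically steady state stays close to the soliton.
- As $\delta\to\infty$, the coefficient of $\varepsilon^{-2}$ grows as an explicit multiple of $\delta^6$ (Theorem 2).
- For $\delta$ below a negative threshold, the lifetime is $O(\varepsilon^{-1})$ for every sequence of lengths (Theorem 3).

The lower bound on the lifetime combines a Lyapunov functional with a martingale, as is customary for solitons of stochastic equations [13]. The main difficulty is the upper bound, which requires that the noise really excite the soliton. The soliton has no closed form, so we prove this by complex analysis. No uniqueness or nondegeneracy of the soliton is assumed.

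Section 2 defines the model and Section 3 its solitons. Section 4 computes the effect of one cell, and Section 5 shows that the resulting rate is positive. Section 6 gives the lifetime, and Section 7 its dependence on PAD.

## 2. The random-length model

We use the one-length model of [1], writing $x$ for the retarded time:
$$iu_z-\tfrac12\beta(z)u_{xx}+|u|^2u=0. \tag{1}$$
The $n$-th cell has $\beta=\beta_0-2$ over a length $L_n$, followed by $\beta=\beta_0+2$ over the same length. The $L_n$ are independent copies of a variable $L\in[L_{\min},L_{\max}]\subset(0,\infty)$ with $\mathbb EL=1/2$. We assume that the support of its law contains an interval. In [1], $L$ is uniform on $[0.1,0.9]$.

Put
$$\varepsilon=\int|u|^2dx,\qquad u=\sqrt\varepsilon\,w,\qquad d=-\beta_0/2=\varepsilon\delta .$$
Then
$$iw_z+\alpha(z)w_{xx}+\varepsilon|w|^2w=0,\qquad \alpha=\pm1+d,\qquad \|w\|=1, \tag{2}$$
where $\|\cdot\|$ is the $L^2$ norm. We take $\varepsilon$ small at fixed $\delta$. This is the regime of the variational analysis in [1], where the ratio of PAD to energy selects the pulse width.

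The pulse after $n$ cells is $v_n=w(z_n)$, with $z_n=2(L_1+\dots+L_n)$. Well-posedness, conservation laws, Strichartz and local smoothing estimates, and virial identities on each segment are standard [14].

We regard $L^2$ as a real Hilbert space with $\langle f,g\rangle=\operatorname{Re}\int f\bar g\,dx$. With $T_r=e^{ir\partial_x^2}$, define
$$q_r(v)=\tfrac14\|T_rv\|_4^4,\qquad N_r(v)=\nabla q_r(v)=T_{-r}\big(|T_rv|^2T_rv\big).$$
In Sections 3–6, $\delta\ge0$ is fixed, and constants may depend on $\delta$ and on the law of $L$.

## 3. The averaged description

### 3.1 Ground states

Let $X=L^2$ if $\delta=0$, and $X=H^1$ if $\delta>0$. Set
$$Q_L=2\int_0^Lq_r\,dr,\qquad Q=\mathbb EQ_L=\int_0^\infty\psi(r)q_r\,dr,\qquad H(v)=\frac\delta2\|v_x\|^2-Q(v).$$
Here $\psi(r)=2\,\mathbb P(L>r)$, $r>0$, is a bounded probability density with compact support. By the Strichartz estimate, $Q_L$ and $Q$ are bounded quartic forms on $L^2$.

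Let $m$ be the infimum of $H$ over $v\in X$ with $\|v\|=1$, and let $\mathcal G$ be the set of minimizers. These are the solitons matched to the random link, and $|m|$ is their binding energy. By *symmetries* we mean phase rotations and translations, together with the boosts $v\mapsto e^{ikx}v$ when $\delta=0$. They are isometries of $X$, preserve $H$, and commute with propagation through a cell.

We use the following result of Choi, Hundertmark and Lee [10] (see [9] for $\delta=0$):

> For such $\psi$, one has $-\infty<m<0$, and every minimizing sequence is relatively compact in $L^2$ up to symmetries.

For $\delta>0$ the compactness also holds in $H^1$, since convergence of $H$ and $Q$ gives convergence of $\|v_x\|$ to its value at the limit.

We measure degradation by the fraction of binding energy lost,
$$\mathcal D(v)=\frac{H(v)-m}{|m|},\qquad \|v\|=1 .$$
The set $\{\mathcal D\le1\}$ is bounded in $X$, the set $\mathcal G$ is compact up to symmetries, and
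$$\mathcal D(v)\to0\quad\Longrightarrow\quad\operatorname{dist}_X(v,\mathcal G)\to0. \tag{3}$$

Each $\phi\in\mathcal G$ satisfies
$$\omega\phi-\delta\phi_{xx}=\nabla Q(\phi),\qquad \omega=2Q(\phi)-2m>0. \tag{4}$$
Thus $\phi$ is a critical point of $S=H+\frac\omega2\|\cdot\|^2$, and Taylor's formula gives
$$\mathcal D(v)\le C\operatorname{dist}_X(v,\mathcal G)^2\quad\text{near }\mathcal G. \tag{5}$$
The Hessian of $S$ at $\phi$ is $\mathcal L=\omega-\delta\partial_x^2-Q''(\phi)$. It is nonnegative on $\phi^\perp=\{h\in X:\langle h,\phi\rangle=0\}$, and $\mathcal L(i\phi)=0$.

The random part of the change that one cell produces in $\phi$ will turn out to be $\varepsilon\xi_L$, where
$$\xi_L=i\big(\nabla Q_L(\phi)-2L\,\nabla Q(\phi)\big)\in\phi^\perp .$$
We define the *degradation rate* by
$$\gamma(\phi)=\frac{\mathbb E\langle\mathcal L\xi_L,\xi_L\rangle}{2|m|},\qquad \gamma_-=\min_{\mathcal G}\gamma,\qquad \gamma_+=\max_{\mathcal G}\gamma. \tag{6}$$
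The extrema exist because $\gamma$ is continuous and invariant under the symmetries. They coincide whenever the ground state is unique up to symmetries.

### 3.2 Regularity and decay

Exponential decay of DM solitons and of their spectra is proved in [15, 16] for a class of periodic maps. That class does not cover our $\psi$, so we give a short proof based on Angenent's parameter trick [17].

**Lemma 1.** *Let $\phi\in\mathcal G$.*

*(a) The space $Z=\{h\in\phi^\perp:\langle\mathcal Lh,h\rangle=0\}$ is finite-dimensional.*

*(b) For each $r$ there is $C$ such that $\|\partial_x^kT_r\phi\|+\|x^kT_r\phi\|\le C^{k+1}k!$ for all $k\ge0$.*

*Proof.* (a) For a Schwartz function $f$,
$$\|Q''(f)h\|\le3\int\psi(r)\,\big\||T_rf|^2\,T_rh\big\|\,dr .$$
By local smoothing, $h\mapsto T_rh$ is compact from $L^2$ to $L^2_{\rm loc}(dr\,dx)$. Also, $T_rf$ decays in $x$, uniformly for bounded $r$. Hence $Q''(f)$ is compact on $L^2$. By norm continuity in $f$, so is $Q''(\phi)$.

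Therefore $\mathcal L:X\to X^*$ is Fredholm. The Cauchy–Schwarz inequality for the nonnegative form on $\phi^\perp$ gives $\mathcal LZ\subset\mathbb R\phi$, which proves (a).

(b) Let $G_t$ be either translation by $t$, with $\nu=0$, or the group $T_{-r}e^{itx}T_r$, with $\nu=1$. The latter acts as $f\mapsto e^{itx+irt^2}f(x+2rt)$. Both groups commute with $\nabla Q$. By (4), $f=G_t\phi$ therefore solves
$$f-A_t^{-1}\nabla Q(f)=0,\qquad A_t=\omega-\delta(\partial_x-i\nu t)^2 .$$
The left side is real analytic in $(t,f)\in\mathbb R\times L^2$. Its derivative $F$ with respect to $f$ at $(0,\phi)$ is the identity minus a compact operator.

Choose finitely many $e_j$ in the linear span of the Hermite functions so that $\Pi f=(\langle f,e_j\rangle)_j$ is injective on $\ker F$. Then $(F,\Pi)$ is injective with closed range, so it has a bounded left inverse $J$. Consider the equation
$$J\big(f-A_t^{-1}\nabla Q(f),\ \Pi f-\Pi G_t\phi\big)=0 .$$
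It is analytic in $(t,f)$, because $\langle G_t\phi,e_j\rangle=\langle\phi,G_{-t}e_j\rangle$ is analytic in $t$. Its derivative with respect to $f$ at $(0,\phi)$ is the identity.

By the analytic implicit function theorem, the continuous solution $t\mapsto G_t\phi$ is analytic near $0$. Cauchy's estimates for its derivatives at $0$ are the bounds in (b). ∎

## 4. The passage of one random cell

Let $\Phi_L^\varepsilon$ be the map that Eq. (2) induces across a cell of length $2L$. In this section $\varepsilon$ may have either sign, always with $d=\varepsilon\delta$.

**Lemma 2.** *On any ball of $X$, for $|\varepsilon|\le\varepsilon_0$ with $\varepsilon_0$ small,*
$$H(\Phi_L^\varepsilon v)-H(v)=\varepsilon M_L(v)+\varepsilon^2R_L^\varepsilon(v). \tag{7}$$
*Here $M_L$ does not depend on $\varepsilon$, and $\mathbb EM_L(v)=0$. The remainder $R_L^\varepsilon$ is bounded and Lipschitz on the ball, uniformly in $L$ and $\varepsilon$.*

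*Proof.* In this proof, $O(\varepsilon^k)$ denotes a function of $v$ whose size and Lipschitz constant on the ball are both at most $C|\varepsilon|^k$. By multilinearity, Taylor's formula for bounded polynomial maps holds in this sense.

Measure $z$ from the start of the cell and put $\Delta(z)=\int_0^z\alpha$, so that $\Delta(2L)=2dL$. Duhamel's formula is
$$w(z)=T_{\Delta(z)}v+i\varepsilon\int_0^zT_{\Delta(z)-\Delta(s)}\big(|w|^2w\big)(s)\,ds. \tag{8}$$
For $\delta>0$, the integral is a bounded cubic map on $C_zH^1$, since $H^1$ is an algebra. For $\delta=0$, it is a bounded cubic map on $C_zL^2\cap L^4_zL^\infty_x$. This follows from the Strichartz estimate on each segment and the bound
$$\||w|^2w\|_{L^1L^2}\le C\|w\|^2_{L^4L^\infty}\|w\|_{L^\infty L^2}.$$
The contraction principle gives $w=T_{\Delta(z)}v+O(\varepsilon)$ in the respective space. Insert this in (8) and change the variable to $r=\Delta(s)$ on each segment. The result, in $X$, is
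$$\Phi_L^\varepsilon v=T_{2dL}\big(v+i\varepsilon\nabla Q_L(v)+O(\varepsilon^2)\big). \tag{9}$$
For $\delta=0$, expanding $Q$ gives (7) with $M_L=-\langle\nabla Q,i\nabla Q_L\rangle$.

For $\delta>0$, expanding $T_{2dL}$ would lose derivatives, so we use two exact identities instead. The first is
$$\partial_rq_r(v)=-\operatorname{Im}\int(T_rv)^2\,\big(\overline{\partial_xT_rv}\big)^2dx, \tag{10}$$
whose right side is a quartic form on $H^1$, bounded uniformly in $r$. Put $b_L=2(q_L-q_0)$ and $b=\mathbb Eb_L$. By (10),
$$Q(T_sf)=2\,\mathbb E\int_s^{L+s}q_r(f)\,dr=Q(f)+s\,b(f)+O(s^2).$$
With (9), this yields
$$Q(\Phi_L^\varepsilon v)=Q(v)+\varepsilon\langle\nabla Q(v),i\nabla Q_L(v)\rangle+2\varepsilon\delta L\,b(v)+O(\varepsilon^2).$$

The second identity is the conservation of $\frac\alpha2\|w_x\|^2-\varepsilon q_0(w)$ on each segment. It gives
$$\frac{\|w_x(2L)\|^2-\|v_x\|^2}{2}=\varepsilon\,\frac{q_0(w(L))-q_0(v)}{1+d}+\varepsilon\,\frac{q_0(w(L))-q_0(w(2L))}{1-d}.$$
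By (10), $q_0(w(L))=q_L(v)+O(\varepsilon)$ and $q_0(w(2L))=q_0(v)+O(\varepsilon)$. The right side is therefore $\varepsilon b_L(v)+O(\varepsilon^2)$.

In both cases, (7) holds with
$$M_L=\delta\,(b_L-2Lb)-\langle\nabla Q,i\nabla Q_L\rangle,$$
where the first term is absent if $\delta=0$. The mean vanishes because $2\,\mathbb EL=1$ and $\langle\nabla Q,i\nabla Q\rangle=0$. ∎

**Lemma 3.** *(a) If $\mathcal D(v)\le1$, then $|M_L(v)|\le C\sqrt{\mathcal D(v)}$.*

*(b) As $\varepsilon\to0$, $\mathbb ER_L^\varepsilon(\phi)\to|m|\gamma(\phi)$ uniformly on $\mathcal G$.*

*Proof.* (a) The map $\Phi_L^t$ preserves the $L^2$ norm, so $H(\Phi_L^tv)\ge m$. By (7),
$$0\le|m|\mathcal D(v)+tM_L(v)+Ct^2\qquad(|t|\le\varepsilon_0).$$
Take $t=\pm\varepsilon_0\sqrt{\mathcal D(v)}$. If $\mathcal D(v)=0$, let $t\to0$ from both sides.

(b) Since $\phi$ belongs to every Sobolev space, (9) gives $\Phi_L^\varepsilon\phi=\phi+\varepsilon h+o(\varepsilon)$ in $X$. By (4),
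$$h=2iL\delta\phi_{xx}+i\nabla Q_L(\phi)=\xi_L+2iL\omega\phi .$$
The norm is conserved, so the increments of $H$ and $S$ agree. Using $S'(\phi)=0$ and $\mathcal L(i\phi)=0$, we find
$$H(\Phi_L^\varepsilon\phi)-H(\phi)=\tfrac12\varepsilon^2\langle\mathcal L\xi_L,\xi_L\rangle+o(\varepsilon^2).$$
Part (a) gives $M_L(\phi)=0$, so dominated convergence proves the limit for each $\phi$. The functions $\mathbb ER_L^\varepsilon$ are uniformly Lipschitz and invariant under the symmetries. Compactness makes the convergence uniform. ∎

## 5. Positivity of the degradation rate

The rate (6) could vanish only if all the vectors $\xi_L$ lay in the finite-dimensional space $Z$. The next lemma excludes this.

**Lemma 4.** *Let $\phi\ne0$ satisfy the bounds of Lemma 1(b), and let $I$ be a nonempty open interval. Then the functions $N_r(\phi)$, $r\in I$, span an infinite-dimensional space.*

*Proof.* Suppose that the span is finite-dimensional. We show that $|T_r\phi|^2$, for some $r$, extends to an entire function that grows too slowly to decay exponentially on the real axis.

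The function $g(r,x)=T_r\phi(x)$ is smooth, and it is real analytic in $x$. From $g_r=ig_{xx}$ we obtain
$$T_r\,\partial_r^kN_r(\phi)=(\partial_r-i\partial_x^2)^k(g^2\bar g)=(-2i)^kf_k, \tag{11}$$
where
$$f_k=(\partial_{y_1}\partial_{y_2})^k\big[g(x+y_1)\,g(x+y_2)\,\bar g(x+y_1+y_2)\big]_{y_1=y_2=0}.$$
Indeed, if $\partial_j$ acts on the $j$-th factor of $g\,g\,\bar g$, then
$$\partial_1^2+\partial_2^2-\partial_3^2-(\partial_1+\partial_2+\partial_3)^2=-2(\partial_1+\partial_3)(\partial_2+\partial_3).$$
Note that $f_k$ equals $g^2\partial_x^{2k}\bar g$ plus terms containing only derivatives of order less than $2k$.

*Step 1: extension to an entire function.* Let $W_k$ be the Wronskian in $x$ of $f_0,\dots,f_k$. All the derivatives $\partial_r^kN_r(\phi)$, $r\in I$, lie in the same finite-dimensional span. By (11), $W_k\equiv0$ on $I\times\mathbb R$ for large $k$.

Let $n\ge1$ be the least such index. Choose $(r_0,x_0)\in I\times\mathbb R$ at which $gW_{n-1}\ne0$, and translate so that $x_0=0$. With $\mathbf j=(g,\partial_xg,\dots,\partial_x^{3n-1}g)$, expansion of the determinant gives
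$$0=W_n=g^2W_{n-1}\,\partial_x^{3n}\bar g+P(\mathbf j,\bar{\mathbf j}).$$
Both $P$ and $W_{n-1}$ are polynomials in $\mathbf j$ and $\bar{\mathbf j}$. Near $(r_0,0)$ we therefore have $\partial_x\mathbf j=F(\mathbf j)$ with $F$ real analytic, and so
$$\partial_r\mathbf j=i\partial_x^2\mathbf j=iF'(\mathbf j)F(\mathbf j).$$
This is an analytic ordinary differential equation in $r$. Hence $\mathbf j(r,0)$ is analytic near $r_0$. Using $\partial_r=i\partial_x^2$ again, we get
$$|\partial_x^{2k}g(r_0,0)|+|\partial_x^{2k+1}g(r_0,0)|\le C^{k+1}k!\,.$$

From now on $r=r_0$. By these bounds, $g$ extends to an entire function with
$$|g(x)|\le Ce^{C|x|^2}\qquad(x\in\mathbb C). \tag{12}$$
The same holds for $g^*(x)=\overline{g(\bar x)}$. The $f_k$ are analytic, $W_n\equiv0$ and $W_{n-1}\not\equiv0$. Consequently,
$$f_n=\sum_{k<n}c_kf_k \tag{13}$$
with constants $c_k$. This identity holds throughout $\mathbb C$, with $g^*$ in place of $\bar g$.

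*Step 2: a growth bound.* Put $\rho=gg^*$ and $p=\rho'/\rho$. Let $\ell_j$ and $\ell_j^*$ be the $j$-th derivatives of $\log g$ and $\log g^*$. Away from the zeros of $\rho$,
$$\frac{f_k}{g^2g^*}=(\partial_{y_1}\partial_{y_2})^k\exp\Big[p\,(y_1+y_2)+\sum_{j\ge2}\frac{\ell_j\,(y_1^j+y_2^j)+\ell_j^*\,(y_1+y_2)^j}{j!}\Big]_{y_1=y_2=0}.$$
Give $p$ weight $1$, and give $\ell_j,\ell_j^*$ weight $j$. The right side is a homogeneous polynomial of weight $2k$, in which $p^{2k}$ has coefficient $1$. Thus (13) is a monic equation for $p$, and the usual bound on roots gives
$$|p|\le C\Big(1+\sum_{j=2}^{2n}\big(|\ell_j|^{1/j}+|\ell_j^*|^{1/j}\big)\Big). \tag{14}$$

Let $R\ge2$, and let $\zeta$ run over the zeros of $g$ in $|x|\le4R$, with multiplicity. By (12) and Jensen's formula, there are $O(R^2)$ of them. Landau's lemma [18, §3.9], applied on the disc of radius $8R$ where $\log|g/g(0)|\le CR^2$, gives
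$$\Big|\frac{g'(x)}{g(x)}-\sum_\zeta\frac1{x-\zeta}\Big|\le CR\qquad(|x|\le2R).$$
The function inside the modulus is holomorphic. By Cauchy's estimates, for $2\le j\le2n$ and $|x|\le R$,
$$|\ell_j|^{1/j}\le C+C\sum_{|x-\zeta|<1}\frac1{|x-\zeta|}+C\Big(\sum_{|x-\zeta|\ge1}\frac1{|x-\zeta|^2}\Big)^{1/2}.$$
Integrate over $|x|\le R$ with respect to area. The first two terms contribute $O(R^2)$. By Cauchy–Schwarz, the last contributes $O\big(R\,(R^2\log R)^{1/2}\big)$. The same estimates hold for $g^*$, so (14) gives
$$\int_{|x|\le R}|p|\,dA\le CR^2\sqrt{\log R}.$$
Integrating $p=\rho'/\rho$ along rays and summing over dyadic annuli, we obtain
$$\int_0^\pi\log^+|\rho(Re^{i\vartheta})|\,d\vartheta\le C+\int_{1\le|x|\le R}\frac{|p|}{|x|}\,dA\le CR\sqrt{\log R}. \tag{15}$$

*Step 3: contradiction.* For an entire function $\rho\not\equiv0$, Carleman's formula [19, §3.7] implies
$$\frac1{\pi R}\int_0^\pi\log|\rho(Re^{i\vartheta})|\sin\vartheta\,d\vartheta+\frac1{2\pi}\int_1^R\Big(\frac1{x^2}-\frac1{R^2}\Big)\log|\rho(x)\rho(-x)|\,dx\ge-C .$$
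By (15), the first term is at most $C\sqrt{\log R}$. On the real axis, Lemma 1(b) gives
$$\rho(x)=|g(x)|^2\le2\|g'\|\,\|g\|_{L^2(|y|>|x|)}\le Ce^{-c|x|}.$$
The second term is therefore at most $C-c'\log R$ with $c'>0$. This is impossible for large $R$. ∎

**Corollary.** *For every $\delta\ge0$, $\gamma_->0$.*

*Proof.* Suppose that $\gamma(\phi)=0$. Then $\xi_L\in Z$ almost surely. By continuity, this holds for all $L$ in an interval contained in the support. Differentiation in $L$ gives $2i\big(N_L(\phi)-\nabla Q(\phi)\big)\in Z$ on that interval. This contradicts Lemmas 1(a) and 4. ∎

## 6. The lifetime at zero and anomalous PAD

Define the lifetime at tolerance $\eta$ by $n_\eta=\min\{n:\mathcal D(v_n)\ge\eta\}$.

**Theorem 1.** *Fix $\delta\ge0$ and $0<\theta<1$. There are $\eta_0,c>0$ with the following property. If $\eta\le\eta_0$, $0<\varepsilon^2\le\eta_0\eta$ and $\mathcal D(v_0)\le\eta/2$, then*
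$$(1-\theta)\,\frac{\eta-\mathcal D(v_0)}{\gamma_+\,\varepsilon^2}\ \le\ \mathbb E\,n_\eta\ \le\ (1+\theta)\,\frac{\eta-\mathcal D(v_0)}{\gamma_-\,\varepsilon^2}, \tag{16}$$
*where $0<\gamma_-\le\gamma_+<\infty$ are given by (6). Moreover, for all $s>0$,*
$$\mathbb P\big(n_\eta\le s\eta/\varepsilon^2\big)\le2e^{-c/s},\qquad \mathbb P\big(n_\eta>s\eta/\varepsilon^2\big)\le2e^{-cs}. \tag{17}$$

*Proof.* Write $\mathcal D_n=\mathcal D(v_n)$, and let $0<\theta'<\gamma_-/2$. The length $L_{n+1}$ is independent of $v_0,\dots,v_n$. Combine Lemma 2, Lemma 3(b) and (3). If $\eta_0$ is small enough, then for $n<n_\eta$,
$$(\gamma_--\theta')\varepsilon^2\le\mathbb E\big[\mathcal D_{n+1}-\mathcal D_n\,\big|\,L_1,\dots,L_n\big]\le(\gamma_++\theta')\varepsilon^2. \tag{18}$$
By Lemma 3(a), for such $n$,
$$|\mathcal D_{n+1}-\mathcal D_n|\le C\varepsilon\sqrt\eta+C\varepsilon^2\le C'\sqrt{\eta_0}\,\eta .$$
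The stopped sequence therefore never exceeds $\eta(1+C'\sqrt{\eta_0})$.

Sum (18) up to $\min(n,n_\eta)$, take expectations, and let $n\to\infty$. This shows that $\mathbb En_\eta<\infty$ and
$$(\gamma_--\theta')\varepsilon^2\,\mathbb En_\eta\le\mathbb E\mathcal D_{n_\eta}-\mathcal D_0\le(\gamma_++\theta')\varepsilon^2\,\mathbb En_\eta .$$
We have $\eta\le\mathcal D_{n_\eta}\le\eta(1+C'\sqrt{\eta_0})$ and $\eta-\mathcal D_0\ge\eta/2$. Choosing $\theta'$ and then $\eta_0$ small gives (16).

The same argument gives $\mathbb En_\eta\le C\eta/\varepsilon^2$ from any starting point with $\mathcal D<\eta$. By Markov's inequality, each block of $\lceil2C\eta/\varepsilon^2\rceil$ cells is survived with conditional probability at most $1/2$. This proves the second bound in (17).

For the first bound, use (7) to write the stopped sequence as $\mathcal D_0$ plus a martingale plus a remainder. The martingale has increments bounded by $C\varepsilon\sqrt\eta$. After $n\le s\eta/\varepsilon^2$ cells, the remainder is at most $Cs\eta$, which is below $\eta/4$ for small $s$. To reach the level $\eta$, the martingale must then reach $\eta/4$. By Azuma's inequality, this has probability at most
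$$\exp\Big(-\frac{(\eta/4)^2}{2nC^2\varepsilon^2\eta}\Big)\le e^{-c/s}.$$
The remaining values of $s$ are covered by decreasing $c$. ∎

The same law holds if degradation is measured by distance. Launch $v_0\in\mathcal G$ and fix a small $\sigma>0$. By (3) and (5), the first $n$ with $\operatorname{dist}_X(v_n,\mathcal G)\ge\sigma$ lies between $n_{\eta(\sigma)}$ and $n_{C\sigma^2}$, for some $\eta(\sigma)>0$. Its mean is thus of order exactly $\varepsilon^{-2}$ as $\varepsilon\to0$.

The lower bound also extends to unmatched pulses. If $H(v_0)<0$, apply the last step of the proof at the level $(1+\mathcal D_0)/2$. For small $\varepsilon$, with probability at least $1-2e^{-c/s}$, where $c$ now depends on $v_0$, we get
$$Q(v_n)\ge|H(v_0)|/2\qquad\text{for all }n\le s\varepsilon^{-2}.$$
The pulse therefore does not disperse over that distance. At zero PAD, *every* pulse has $H<0$, which accounts for one form of the robustness seen in [1].

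## 7. Dependence on the path-average dispersion

### 7.1 Large anomalous PAD

**Theorem 2.** *As $\delta\to\infty$,*
$$\gamma_\pm=\big(1+o(1)\big)\,\frac{\mathbb E\kappa_L^2}{616\,\delta^6},\qquad \kappa_L=L^2-2L\,\mathbb E(L^2). \tag{19}$$

*Proof.* Put $\lambda=1/(4\delta)$ and $(Uf)(x)=\lambda^{1/2}f(\lambda x)$. Then
$$H(Uf)=\lambda\Big[\tfrac18\|f_x\|^2-\int\psi(r)\,q_{\lambda^2r}(f)\,dr\Big],\qquad N_r(Uf)=\lambda\,UN_{\lambda^2r}(f).$$
Let $\phi=Uf_\lambda$ be any ground state. Since $q_r(f)\le\frac14\|f_x\|$ for $\|f\|=1$, the $f_\lambda$ are bounded in $H^1$. By (10), the bracket converges to $\frac18\|f_x\|^2-q_0(f)$ uniformly on bounded subsets of $H^1$.

Thus the $f_\lambda$ form a minimizing family for the ordinary soliton problem. Such families converge in $H^1$, up to phase and translation, to its minimizer [20]. Here the minimizer is $f_*=2^{-1/2}s$, with $s=\operatorname{sech}x$. It follows that $m/\lambda\to-1/24$ and $\omega/\lambda\to1/4$.

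Equation (4) becomes
$$f_\lambda=\big(\omega/\lambda-\tfrac14\partial_x^2\big)^{-1}\int\psi(r)N_{\lambda^2r}(f_\lambda)\,dr .$$
By induction, $f_\lambda$ is bounded in every $H^k$, and so it converges in every $H^k$.

Next, $\xi_L=i\int\chi_L(r)N_r(\phi)\,dr$, where $\chi_L=2(\mathbf 1_{[0,L]}-L\psi)$. We have $\int\chi_L\,dr=0$ and $\int r\chi_L\,dr=\kappa_L$. Taylor expansion in $r$ and (11) give, in $H^1$ and uniformly in $L$,
$$U^{-1}\xi_L=\lambda^3\big(\kappa_Lh+o(1)\big),\qquad h=2\big(f_*^2f_*''+3f_*(f_*')^2\big)=2^{-1/2}(4s^3-5s^5).$$

On real functions, $\lambda^{-1}U^{-1}\mathcal LU$ converges as a form on $H^1$ to $\mathcal L_*=\frac14(-\partial_x^2+1-6s^2)$. We use
$$4\mathcal L_*s^k=(1-k^2)s^k+(k^2+k-6)s^{k+2},\qquad \int s^2dx=2,\qquad\int s^{k+2}dx=\frac k{k+1}\int s^kdx .$$
These give
$$\langle\mathcal L_*h,h\rangle=\frac18\int\big(-128s^6+736s^8-1200s^{10}+600s^{12}\big)\,dx=\frac{128}{231}.$$
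By (6), $\gamma(\phi)=(1+o(1))\,12\lambda^6\cdot\frac{128}{231}\,\mathbb E\kappa_L^2$. With $\lambda=1/(4\delta)$, this is (19). ∎

For the uniform law of [1], $\mathbb E\kappa_L^2=4441/421875$. Take first $\varepsilon\to0$, then $\eta\to0$, and then $\delta\to\infty$. For a launched ground state, Theorems 1 and 2 give
$$\mathbb E\,n_\eta\approx5.85\times10^4\,\frac{\eta\,\delta^6}{\varepsilon^2}.$$
This is proportional to $\beta_0^6\varepsilon^{-8}$. The exponent agrees with the formal $z^{-1/8}$ law of [6] for pinned noise.

The rate at $\delta=0$ is positive. At equal small energy and tolerance, a soliton at sufficiently anomalous PAD therefore outlives the zero-PAD soliton by an arbitrarily large factor. The price is a pulse width proportional to $\delta$. The advantage of zero PAD seen at the parameters simulated in [1] is thus not a general property of the model.

### 7.2 Normal PAD

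We now drop the assumption $\delta\ge0$. By a Galilean transformation and a translation, we may take the launched pulse to have zero mean frequency and zero mean position. Then $\|xv_n\|$ is its rms width.

**Theorem 3.** *There is $\delta_*>0$, depending only on $L_{\min}$ and $L_{\max}$, with the following property. Let $v_0\in H^1$ and $xv_0\in L^2$. There are $c,C>0$, depending also on $v_0$, such that for $\delta_*\varepsilon\le-d\le1/2$ and every sequence of lengths,*
$$\inf_{\vartheta,y}\|v_n-e^{i\vartheta}v_0(\cdot-y)\|_{H^1}\ge c\,|d|z_n\qquad\text{if }|d|z_n\le1, \tag{20}$$
$$\|xv_n\|^2\ge|d|z_n-C\qquad\text{for all }n. \tag{21}$$

*Proof.* Put
$$K=\|w_x\|^2,\qquad B=-\operatorname{Im}\int x\bar ww_x\,dx,\qquad V=\|xw\|^2,\qquad P=\frac\varepsilon2\|w\|_4^4\le\frac\varepsilon2\sqrt K .$$
Equation (2) and the virial identities give
$$|K'|\le2\varepsilon\|w\|_\infty^2K,\qquad B'=-2\alpha K+P,\qquad V'=-4\alpha B .$$
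A subscript $n$ denotes the value at $z_n$. Let $t_n=|d|z_n$ and $\tau_n=t_{n+1}-t_n$. Then $\varepsilon\le\tau_n/(2L_{\min}\delta_*)$ and $\varepsilon\le1/(2\delta_*)$.

For large $\delta_*$, the $L^2$ contraction argument for (8) applies and bounds $\int\|w\|_\infty^2dz$ over a cell by a constant. Hence $|K-K_n|\le C\varepsilon K_n$ on $[z_n,z_{n+1}]$. Since $\int\alpha\,dz=-\tau_n$ over this cell,
$$B_{n+1}-B_n=2\tau_nK_n+O(\varepsilon K_n)+\int P\,dz .$$
The function $G(z)=-\int_z^{z_{n+1}}\alpha$ is nonnegative on the cell. It satisfies $G'=\alpha$, $G(z_n)=\tau_n$ and $G(z_{n+1})=0$. Integration by parts gives
$$V_{n+1}-V_n=4\tau_nB_n+4\tau_n^2K_n+O(\varepsilon K_n)+4\int GP\,dz .$$
For large $\delta_*$, we conclude that
$$\begin{gathered}K_{n+1}-K_n\le\tau_nK_n\le B_{n+1}-B_n\le C\tau_n(1+K_n),\\ -\tau_nK_n\le V_{n+1}-V_n-4\tau_nB_n\le C\tau_n(1+K_n).\end{gathered} \tag{22}$$

In particular, $B_n$ increases and $K_n\le K_0+B_n-B_0$. Thus
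$$V_{n+1}-V_n\ge\tau_n(3B_n+B_0-K_0)\ge\tau_n$$
once $B_n\ge B_*:=(1+K_0-B_0)/3$. As long as $B_n<B_*$, (22) gives $K_n\le C$ and $V_n\le C(1+t_n)$. The uncertainty inequality $KV\ge1/4$ then yields
$$B_n-B_0\ge\sum_{k<n}\frac{\tau_k}{4V_k}\ge c\log(1+t_n).$$
So $B_*$ is reached at a bounded value of $t_n$, and (21) follows.

For $t_n\le1$, (22) bounds $K_n$, $|B_n|$ and $V_n$ by a constant. The uncertainty inequality now gives $B_n-B_0\ge ct_n$.

Let $g=e^{i\vartheta}v_0(\cdot-y)$. We may assume $\|v_n-g\|_{H^1}\le1$, so that $\langle v_n,g\rangle\ge1/2$. Since $|y|\langle v_n,g\rangle\le\|xv_n\|+\|xv_0\|$, the shift $y$ is bounded. The mean frequency is zero, so $B(g)=B_0$. An integration by parts gives
$$ct_n\le B(v_n)-B(g)\le\big(1+\|xv_n\|+\|xg\|\big)\|v_n-g\|_{H^1},$$
which proves (20). ∎

For small $|d|$, the pulse is thus distorted by a fixed amount within $O(1/|d|)$ cells. This is at most $O(1/\varepsilon)$, compared with $\varepsilon^{-2}$ in Theorem 1.

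## Conclusion

We have obtained a lifetime law for low-energy solitons in the random-length link of [1], directly from the nonlinear Schrödinger equation. At zero and anomalous PAD, the soliton loses on average a fraction $\gamma\varepsilon^2$ of its binding energy per cell, and $\gamma$ is strictly positive. The lifetime is therefore of order $\varepsilon^{-2}$, and its coefficient grows as $\delta^6$ for large anomalous PAD. Beyond a threshold of normal PAD, it is at most of order $\varepsilon^{-1}$. These results quantify the energy dependence found in [1] and confirm the disadvantage of normal PAD beyond that threshold. They also show that zero PAD is not optimal at fixed small energy.

The theorems do not cover the window $-\delta_*<\delta<0$ of weakly normal PAD, energies of order one, or the final breakup of the pulse.
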